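# Products of complete C-spaces with the irrationals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the product problem for C-spaces in the case when one factor is complete and the other is the space of irrationals.

We prove that the product of every Polish C-space with the irrationals is weakly infinite-dimensional if and only if, for each real $r$, the reals constructible from $r$ are bounded under eventual domination. Hence this statement is independent of ZFC. We also obtain a Polish space, coded in $L$, whose weak infinite-dimensionality is independent of ZFC.

## 1. Introduction

All spaces whose dimension we consider are separable and metrizable. Let us call a sequence $(\mathcal U_n)$ of open covers of $X$ *screenable* if there are families $\mathcal V_n$ of pairwise disjoint open sets such that $\mathcal V_n$ refines $\mathcal U_n$ and $\bigcup_n\mathcal V_n$ covers $X$. Let us recall that $X$ is a *C-space* if every sequence of its open covers is screenable (see [1]).

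The space $X$ is *weakly infinite-dimensional* if every sequence of two-element open covers is screenable. Equivalently, for every sequence of pairs of disjoint closed sets there are partitions between them with empty intersection. Otherwise $X$ is *strongly infinite-dimensional*. Countable-dimensional spaces, i.e., countable unions of zero-dimensional sets, are C-spaces (see [6]).

Rohm asked when the product of two C-spaces is a C-space (cf. [2]). By a theorem of Hattori and Yamada [7] and Rohm [16], it is enough that one factor be $\sigma$-compact. The simplest Polish space not covered by this theorem is the space of irrationals $\mathbb P=\mathbb N^{\mathbb N}$.

Two kinds of counterexamples are known. E. Pol [12] constructed, under CH, a C-space $X$ with $X\times\mathbb P$ strongly infinite-dimensional, and E. Pol and R. Pol [13] obtained such a space under Martin's Axiom. On the other hand, van Mill and R. Pol [11] constructed in ZFC a complete C-space whose square is strongly infinite-dimensional.

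This leaves the question whether the product of a *complete* C-space with the *irrationals* must be a C-space, or at least weakly infinite-dimensional. As far as we know, it has remained open. The answer depends on the following statement, where $\le^*$ denotes eventual domination:

$$(*)\qquad \text{for every } r\in\mathbb P,\text{ the set }\mathbb P\cap L[r]\text{ is bounded in }(\mathbb P,\le^*).$$

**Theorem 1.1.** *The following are equivalent:*

1. *The statement $(*)$ holds.*
2. *The product of any analytic C-space and any countable-dimensional Polish space is a C-space.*
3. *The product of any Polish C-space and $\mathbb P$ is weakly infinite-dimensional.*

The statement $(*)$ fails if $V=L$. It holds if $\mathfrak b>\aleph_1$, since $|\mathbb P\cap L[r]|\le\aleph_1$. Consequently, (2) and (3) are independent of ZFC.

The main part of Theorem 1.1 is the implication $(3)\Rightarrow(1)$, which follows from the next result.

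**Theorem 1.2.** *For every $r\in\mathbb P$ there is a Polish space $X$ such that $X\times\mathbb P$ is strongly infinite-dimensional and*

1. *if $\mathbb P\cap L[r]$ is unbounded, then $X$ is a C-space,*
2. *if $\mathbb P\cap L[r]$ is bounded, then $X$ is strongly infinite-dimensional.*

In Section 2 we show that, under $(*)$, property C of an analytic space mapped to $\mathbb P$ can be tested on the preimages of compact sets (see Theorem 2.2). This yields $(1)\Rightarrow(2)$ in Theorem 1.1.

Section 3 contains the proof of Theorem 1.2 and its consequences. In particular, if $(*)$ fails, then the theorem of Hattori, Yamada and Rohm is optimal among Polish spaces (see Corollary 3.5).

In Section 4 we comment on the role of CH and on absoluteness.

## 2. Screening over compact sets of irrationals

We shall use the following standard facts (cf. [6]). Property C and weak infinite-dimensionality are inherited by closed subspaces. Pairwise disjoint relatively open subsets of a subspace extend to pairwise disjoint open subsets of the whole space. It follows that a zero-dimensional subspace can be covered by one disjoint open family refining a given open cover, and that a countable union of C-subspaces is a C-space.

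For the set-theoretic background, in particular Shoenfield's tree and absoluteness theorems, we refer to [8, Chapter 25]. We write $t\le h$ if $t(n)\le h(n)$ for all $n$.

### 2.1. A selection lemma

Cofinal coanalytic subsets of $\mathbb P$ were studied in connection with $(*)$ by Debs and Saint Raymond [4]; see also Brendle and Löwe [3] for the related results on Laver trees. The next lemma belongs to this circle of ideas, and we include a proof of the form we need.

**Lemma 2.1.** *Assume $(*)$. Let $R\subseteq\mathbb P\times2^{\mathbb N}$ be a coanalytic set whose projection is $\mathbb P$. Then there are continuous maps $a:\mathbb P\to\mathbb P$ and $b:\mathbb P\to2^{\mathbb N}$ such that $t\le a(t)$ and $(a(t),b(t))\in R$ for all $t\in\mathbb P$.*

*Proof.* Let $\sigma(h)(n)=h(n+1)$. The set
$$R^*=\{(h,(y_m)_m):(\sigma^mh,y_m)\in R\text{ for all }m\}$$
is coanalytic and projects onto $\mathbb P$. Let us identify $(2^{\mathbb N})^{\mathbb N}$ with $2^{\mathbb N}$ and let $\Lambda=2\times\omega_1$, with the discrete topology. By Shoenfield's theorem there are $r\in\mathbb P$ and a tree $\tau\in L[r]$ on $\mathbb N\times\Lambda$ such that $R^*$ is the projection of the set of branches $[\tau]$ along the $\omega_1$-coordinate.

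It suffices to find $m\in\mathbb N$ and a continuous map $t\mapsto(h_t,\lambda_t)\in[\tau]$ with $t\le\sigma^mh_t$. Indeed, we can then let $a(t)=\sigma^mh_t$ and let $b(t)$ be the term $y_m$ read from $\lambda_t$.

Let $\Pi$ be the set of *positions*, i.e., pairs $(s,v)\in\mathbb N^{<\mathbb N}\times\Lambda^{<\mathbb N}$ such that $|v|\le|s|$ and $(s\restriction|v|,v)\in\tau$. For $\Theta,\Theta'\subseteq\Pi$, call a position $(s,v)$ *$(\Theta,\Theta')$-good* if for infinitely many $k$,
$$(s^\frown k,v)\in\Theta'\quad\text{or}\quad(s^\frown k,v^\frown l)\in\Theta\ \text{ for some }l\in\Lambda.$$
Let $\partial\Theta$ be the least set $\Theta'$ containing all $(\Theta,\Theta')$-good positions. It is built from the empty set by transfinite iteration, and it is monotone in $\Theta$.

Let $\Pi_0=\Pi$ and $\Pi_{\xi+1}=\partial\Pi_\xi$, taking intersections at limit stages. This decreasing sequence stabilizes at a set $\Pi_\infty=\partial\Pi_\infty$. The recursion is absolute, so it can be carried out in $L[r]$.

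We claim that $\Pi_\infty\ne\emptyset$. Otherwise, each position $p$ has a rank $\operatorname{rk}(p)=\xi$ determined by $p\in\Pi_\xi\setminus\Pi_{\xi+1}$, and $p$ is not $(\Pi_\xi,\Pi_{\xi+1})$-good. Hence for each $v\in\Lambda^{<\mathbb N}$ there is $f_v:\mathbb N^{<\mathbb N}\to\mathbb N$ in $L[r]$ such that, for every position $(s,v)$ and every $k\ge f_v(s)$,
$$\operatorname{rk}(s^\frown k,v)\le\operatorname{rk}(s,v)\quad\text{and}\quad\operatorname{rk}(s^\frown k,v^\frown l)<\operatorname{rk}(s,v),$$
the latter whenever $(s^\frown k,v^\frown l)$ is a position.

By $(*)$, there is $d:\mathbb N^{<\mathbb N}\to\mathbb N$ which exceeds each $f_v$ at all but finitely many points. Define $h$ by $h(n)=d(h\restriction n)$ and pick $\lambda$ with $(h,\lambda)\in[\tau]$. Choose $n_0<n_1<\dots$ such that $h(n)\ge f_{\lambda\restriction i}(h\restriction n)$ for all $n\ge n_i$. Then the ranks of the positions $(h\restriction n_i,\lambda\restriction i)$ strictly decrease, which is impossible.

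For $p\in\Pi_\infty$ let $o(p)$ be the stage at which $p$ enters $\partial\Pi_\infty$. Fix $(s_0,v_0)\in\Pi_\infty$ and let $m=|s_0|$. Given $t\in\mathbb P$, choose successively positions $(s_i,v_i)\in\Pi_\infty$ such that

- $s_{i+1}=s_i{}^\frown k$ for some $k\ge t(i)$,
- either $v_{i+1}$ extends $v_i$ by one term, or $v_{i+1}=v_i$ and $o(s_{i+1},v_{i+1})<o(s_i,v_i)$.

We let each choice depend only on $(s_i,v_i)$ and $t(i)$. Since $o$ cannot decrease forever, $v_i$ is properly extended infinitely often. Thus $h_t=\bigcup_is_i$ and $\lambda_t=\bigcup_iv_i$ form a branch of $\tau$. It depends continuously on $t$, and $t\le\sigma^mh_t$. ∎

### 2.2. Products under $(*)$

**Theorem 2.2.** *Assume $(*)$. Let $E$ be an analytic space and let $f:E\to\mathbb P$ be continuous. If a sequence of countable open covers of $E$ is screenable on $f^{-1}(K)$ for every compact $K\subseteq\mathbb P$, then it is screenable on $E$.*

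*In particular, if all the sets $f^{-1}(K)$ are C-spaces (respectively, are weakly infinite-dimensional), then so is $E$.*

*Proof.* Passing to the graph of $f$, we may assume that $E\subseteq\Omega=[0,1]^{\mathbb N}\times\mathbb P$ and that $f$ is the projection. Write the $n$-th cover as $\{U_{n,k}\cap E:k\in\mathbb N\}$, with $U_{n,k}$ open in $\Omega$. Fix a base $\{O_l:l\in\mathbb N\}$ of $\Omega$, and for $y\in2^{\mathbb N^3}$ let
$$V_{n,k}(y)=\bigcup\{O_l:y(n,k,l)=1\}.$$

Let $R$ consist of the pairs $(h,y)$ such that

1. $V_{n,k}(y)\subseteq U_{n,k}$, and $V_{n,k}(y)\cap V_{n,k'}(y)=\emptyset$ for $k\ne k'$,
2. every $(x,t)\in E$ with $t\le h$ belongs to some $V_{n,k}(y)$.

The first condition is closed and the second is coanalytic. For each $h$ the set $\{t:t\le h\}$ is compact, so the covers are screenable over it. Grouping the members of the resulting disjoint families according to $k$ and extending them to $\Omega$, we get $y$ with $(h,y)\in R$.

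Let $a$ and $b$ be given by Lemma 2.1, and let
$$V_{n,k}=\{(x,t)\in\Omega:(x,t)\in V_{n,k}(b(t))\}.$$
These sets are open because $b$ is continuous. By (1), $V_{n,k}\subseteq U_{n,k}$, and for a fixed $n$ they are pairwise disjoint. They cover $E$ by (2), since $t\le a(t)$. ∎

**Corollary 2.3.** *Assume $(*)$. If $X$ is an analytic C-space and $Y$ is a countable-dimensional Polish space, then $X\times Y$ is a C-space.*

*Proof.* For compact $K\subseteq\mathbb P$, the product $X\times K$ is a C-space by [7], [16]. Hence $X\times\mathbb P$ is a C-space by Theorem 2.2.

Every zero-dimensional subset of $Y$ is contained in a zero-dimensional $G_\delta$-set (see [6]). So $Y$ is a union of zero-dimensional Polish subspaces $Y_m$, $m\in\mathbb N$. Each $Y_m$ embeds in $\mathbb P$ as a closed set (see [9, 7.8]). Thus $X\times Y$ is the union of the C-spaces $X\times Y_m$. ∎

## 3. $X$ versus $X\times\mathbb P$

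### 3.1. Essential sets

Let $I=[0,1]$ and let $\overline{\mathbb N}=\mathbb N\cup\{\infty\}$ be the one-point compactification of $\mathbb N$. Let $\Sigma$ be the set of non-empty finite binary sequences, and let $J$ be the disjoint union of $\mathbb N$ and $\Sigma$. We shall work in the compact spaces
$$W=I^J\qquad\text{and}\qquad M=\overline{\mathbb N}^{\,\mathbb N}\times W.$$
Points of $M$ are written as $(h,z)$. We fix a metric $\rho\le1$ on $M$, with the convention that the distance to the empty set is $1$.

For $m\in J$, an *$m$-function* on $W$ or on $M$ is a continuous real function which is negative where $z(m)=0$ and positive where $z(m)=1$. For $\Gamma\subseteq J$, a compact set $K\subseteq W$ is *$\Gamma$-essential* if every family $(f_m)_{m\in\Gamma}$, where $f_m$ is an $m$-function on $W$, has a common zero in $K$. Let us note that:

- essential sets are non-empty;
- $W$ is $J$-essential, by the Poincaré–Miranda theorem and compactness;
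- if $K$ is $\Gamma$-essential and $\Gamma_0\subseteq\Gamma$, then the common zeros in $K$ of any $m$-functions $f_m$, $m\in\Gamma_0$, form a $(\Gamma\setminus\Gamma_0)$-essential set.

The next two lemmas are versions of classical arguments of dimension theory (cf. [6]).

**Lemma 3.1.** *Let $\Gamma_0,\Gamma_1\subseteq J$ be disjoint, let $K$ be $(\Gamma_0\cup\Gamma_1)$-essential and let $\varphi:W\to\mathbb R$ be continuous. Then $K\cap\varphi^{-1}(c)$ is $\Gamma_\varepsilon$-essential for some $c\in\mathbb R$ and $\varepsilon\in\{0,1\}$.*

*Proof.* Suppose not. For each $c$ choose $m$-functions $f^c_m$, $m\in\Gamma_0\cup\Gamma_1$, such that neither of the families $(f^c_m)_{m\in\Gamma_\varepsilon}$ has a common zero in $K\cap\varphi^{-1}(c)$. By compactness, the same is true in $K\cap\varphi^{-1}(O_c)$ for some open interval $O_c\ni c$.

Take $\delta>0$ so small that each interval $\Delta_k=[k\delta,(k+1)\delta]$, $k\in\mathbb Z$, which meets $\varphi(K)$ is contained in some $O_{c(k)}$. Let $N_\varepsilon$ be the finite set of such $k$ with $k\equiv\varepsilon\pmod 2$. Choose continuous $\psi_k:\mathbb R\to I$ equal to $1$ on $\Delta_k$, whose supports are pairwise disjoint for $k$ in the same $N_\varepsilon$. For $m\in\Gamma_\varepsilon$ let
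$$f_m(z)=\sum_{k\in N_\varepsilon}\psi_k(\varphi(z))\,f_m^{c(k)}(z)+\Big(1-\sum_{k\in N_\varepsilon}\psi_k(\varphi(z))\Big)\big(z(m)-\tfrac12\big).$$
These are $m$-functions, so they have a common zero $z\in K$. Pick $\varepsilon$ and $k\in N_\varepsilon$ with $\varphi(z)\in\Delta_k$. Then $f_m^{c(k)}(z)=0$ for all $m\in\Gamma_\varepsilon$, and $\varphi(z)\in O_{c(k)}$, a contradiction. ∎

**Lemma 3.2.** *Let $Z\subseteq M$. If every sequence $(f_n)_{n\in\mathbb N}$ of $n$-functions on $M$ has a common zero in $Z$, then $Z$ is strongly infinite-dimensional.*

*Proof.* Let $L_n$ be a partition in $Z$ between $Z\cap\{z(n)\le\frac13\}$ and $Z\cap\{z(n)\ge\frac23\}$. Thus $Z\setminus L_n$ is the union of disjoint relatively open sets $V_n^0$ and $V_n^1$ containing these two sets, respectively. For $\varepsilon\in\{0,1\}$ let $F_n^\varepsilon=V_n^\varepsilon\cup\{(h,z)\in M:z(n)=\varepsilon\}$.

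Neither of the sets $F_n^0$, $F_n^1$ meets the closure of the other. Hence $f_n(x)=\rho(x,F_n^0)-\rho(x,F_n^1)$ is negative on $F_n^0$ and positive on $F_n^1$. In particular, it is an $n$-function. A common zero of these functions in $Z$ belongs to $\bigcap_nL_n$. ∎

### 3.2. The construction

As in the examples of R. Pol [14] and E. Pol [12], our space will have property C because it contains a countable-dimensional set such that all closed sets disjoint from it are small.

Here a closed set will be small because all coordinates of its points omit a dense set $y+\mathbb Q$, where $y$ is taken from a fixed coanalytic set. To keep the space complete, we store the witnesses for non-membership in this set in the coordinates indexed by $\Sigma$. One may compare this with the result of Debs and Saint Raymond [5] that connectedness of Polish spaces is $\mathbf\Pi^1_2$-complete.

*Proof of Theorem 1.2.* We shall proceed in five steps, (A)–(E).

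**(A)** Let
$$B=\{g\in\mathbb P: f\not\le^*g\text{ for some }f\in\mathbb P\cap L[r]\}.$$
Thus $B=\mathbb P$ if and only if $\mathbb P\cap L[r]$ is unbounded. The standard $\Sigma^1_2$ definition of the relation $f\in L[r]$ provides a closed set $\Phi\subseteq\mathbb P^3$ such that
$$g\in B\iff\exists a\,\forall b\ (g,a,b)\notin\Phi.\tag{1}$$
This equivalence also holds in every generic extension, for the reinterpreted sets $B$ and $\Phi$.

Let $H=\mathbb R\setminus\mathbb Q$. Fix a homeomorphism $y\mapsto(\gamma(y),\alpha(y))$ of $H$ onto $\mathbb P\times\mathbb P$, and a homeomorphism $\beta$ of $H\cap(0,1)$ onto $\mathbb P$. Let $\mathbb Q=\{q_j:j\in\mathbb N\}$ and $w_j=1/(j+2)$. The set
$$G=\{(q_j,w_j):j\in\mathbb N\}\cup\{(y,w)\in H\times(H\cap(0,1)):(\gamma(y),\alpha(y),\beta(w))\in\Phi\}$$
is a $G_\delta$-set in $\mathbb R\times(0,1)$. Let $A$ be the complement in $\mathbb R$ of the projection of $G$ onto the first axis. By (1),
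$$A\subseteq H\quad\text{and}\quad\gamma(A)=B.\tag{2}$$

Finally, let $\varphi_0,\varphi_1,\dots$ list all functions on $W$ of the form $z\mapsto z(m)-q$, where $m\in J$ and $q\in\mathbb Q$.

**(B)** We define inductively $G_\delta$-sets $T_i\subseteq M$. Together with $T_i$ we fix a decreasing sequence of open sets $T_{i,l}$, $l\in\mathbb N$, with intersection $T_i$.

Suppose that this has been done for all $k<i$. Let $U_i=\bigcap_{k<i}T_{k,i}$, where $U_0=M$. For $j\ge i$ let
$$E_{i,j}=\{(h,z)\in M:\rho((h,z),M\setminus U_i)\ge w_j\text{ and }z(s)=w_j\text{ for some }s\in2^{i+1}\}.$$
These are compact subsets of $U_i$. Let us notice that
$$\text{if }F_j\subseteq E_{i,j}\ (j\ge i)\text{ are }G_\delta\text{-sets, then so is }\textstyle\bigcup_jF_j.\tag{3}$$
Indeed, for a fixed $s\in2^{i+1}$ the $G_\delta$-sets $F_j\cap\{z(s)=w_j\}$ lie in pairwise disjoint open sets, so their union is a $G_\delta$-set. There are only finitely many such $s$.

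Let $T_i$ consist of the points $(h,z)\in M$ satisfying at least one of the following conditions:
$$(\varphi_i(z),z(s))\in G\ \text{ for some }s\in2^{i+1},\tag{4}$$
$$\varphi_i(z)\in H\ \text{ and, for some }j\ge i,\ \ (h,z)\in E_{i,j}\text{ and }h(j)>\gamma(\varphi_i(z))(j).\tag{5}$$
Condition (4) defines a finite union of $G_\delta$-sets, and condition (5) defines a $G_\delta$-set by (3). Hence $T_i$ is a $G_\delta$-set, which completes the induction.

The open sets $U_i$ decrease, and
$$\bigcap_{k<i}T_k\subseteq U_i,\qquad T:=\bigcap_iT_i=\bigcap_iU_i.\tag{6}$$

Now let
$$D_{i,j}=\{(h,z)\in E_{i,j}:h(j)=\infty\},\qquad D_i=\bigcup_{j\ge i}D_{i,j},\qquad D=\bigcup_iD_i,\qquad S=T\cup D.$$
The sets $D_{i,j}$ are compact, and $D_i$ is a $G_\delta$-set by (3). We have
$$S=\bigcap_i\Big(U_i\cup\bigcup_{k<i}D_k\Big).$$
Indeed, by (6) both sides agree outside $D$. The right-hand side contains each $D_k$, because $D_k\subseteq U_k\subseteq U_i$ for $i\le k$. It follows that
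$$S\text{ is a }G_\delta\text{-set in }M\text{ containing }D.\tag{7}$$

**(C)** We first look at the closed subsets of $S$ which miss $D$.

**Claim 3.3.** *If $B=\mathbb P$, then every set $F$ which is closed in $S$ and disjoint from $D$ is zero-dimensional.*

Since $D\subseteq S$, the closure $\overline F$ of $F$ in $M$ is also disjoint from $D$. So the continuous function $(h,z)\mapsto h(j)$ omits the value $\infty$ on the compact set $\overline F\cap\bigcup_{i\le j}E_{i,j}$. It is therefore bounded on this set by some $g(j)\in\mathbb N$. This defines $g\in\mathbb P$, and by (2) there is $y\in A$ with $\gamma(y)=g$.

Let $(h,z)\in F$ and suppose that $\varphi_i(z)=y$ for some $i$. Then (4) fails because $y\in A$, and (5) fails by the choice of $g$. This is impossible, as $F\subseteq T\subseteq T_i$. Consequently,
$$F\subseteq\overline{\mathbb N}^{\,\mathbb N}\times\big(I\setminus(y+\mathbb Q)\big)^J,$$
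and the latter space is zero-dimensional. This proves the claim.

**(D)** Next we show that $T$ is large.

**Claim 3.4.** *Let $h\in\mathbb P$ be such that $f\le^*h$ for all $f\in\mathbb P\cap L[r]$. Then every sequence $(f_n)_{n\in\mathbb N}$ of $n$-functions on $M$ has a common zero in $T\cap(\{h\}\times W)$.*

By the definition of $B$, we have $h\not\le^*g$ for every $g\in B$.

For a finite binary sequence $s$, let $\Sigma_s$ be the set of its proper extensions. We shall find compact sets $K_0\supseteq K_1\supseteq\dots$ in $W$ and sequences $s_i\in2^i$ such that
$$K_i\text{ is }\Sigma_{s_i}\text{-essential}\quad\text{and}\quad\{h\}\times K_i\subseteq\bigcap_{k<i}T_k.\tag{8}$$

We start with $s_0=\emptyset$ and the $\Sigma$-essential set
$$K_0=\{z\in W:f_n(h,z)=0\text{ for all }n\in\mathbb N\}.$$

Suppose that $K_i$ and $s_i$ are given. The set $\Sigma_{s_i}$ is the disjoint union of the two sets $\{s\}\cup\Sigma_s$, where $s$ is an immediate successor of $s_i$. By Lemma 3.1, there are $c\in\mathbb R$ and an immediate successor $s_{i+1}$ of $s_i$ such that $K_i\cap\varphi_i^{-1}(c)$ is $(\{s_{i+1}\}\cup\Sigma_{s_{i+1}})$-essential. For any $w\in(0,1)$, the function $z(s_{i+1})-w$ is an $s_{i+1}$-function. Hence the set
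$$K_{i+1}=\{z\in K_i:\varphi_i(z)=c,\ z(s_{i+1})=w\}$$
is $\Sigma_{s_{i+1}}$-essential. It remains to choose $w$ so that $\{h\}\times K_{i+1}\subseteq T_i$.

If $c\notin A$, we pick $w$ with $(c,w)\in G$. Then all points of $\{h\}\times K_{i+1}$ satisfy (4).

If $c\in A$, then $c\in H$ and $\gamma(c)\in B$, cf. (2). So $h(j)>\gamma(c)(j)$ for infinitely many $j$. By (6) and (8), the compact set $\{h\}\times K_i$ lies in $U_i$. We can therefore pick such a $j\ge i$ with
$$w_j\le\rho(\{h\}\times K_i,\,M\setminus U_i).$$
Let $w=w_j$. Then $\{h\}\times K_{i+1}\subseteq E_{i,j}$, and all points of this set satisfy (5).

This completes the induction. For any $z\in\bigcap_iK_i$, the point $(h,z)$ is the required common zero, and the claim is proved.

Let $Z=T\cap(\mathbb P\times W)$. We shall now check, with no assumption on $L[r]$, that
$$Z\text{ is strongly infinite-dimensional}.\tag{9}$$

Let $(f_n)$ be a sequence of $n$-functions on $M$. Pass to a generic extension containing a real $h$ which eventually dominates all reals of the ground model, and hence all reals of $L[r]$. Reinterpret there, by their codes, the functions $f_n$ and the Borel sets and continuous maps from (A) and (B).

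The relations defining these objects are $\mathbf\Pi^1_2$ statements about the codes, so they remain true by Shoenfield's absoluteness theorem. Since (1) holds in the extension, so does (2). Thus Claim 3.4 applies in the extension, where it yields a common zero of the functions $f_n$ in $Z$.

The existence of such a zero is a $\mathbf\Sigma^1_1$ statement about the codes, so it is true in the ground model as well. Now (9) follows from Lemma 3.2.

**(E)** Finally, we collapse $D$ to a countable-dimensional set without changing its complement. This device goes back to Lelek [10]; a similar collapse of countably many compact sets is used by Pol and Zakrzewski [15, proof of Theorem 1.1].

List the sets $D_{i,j}$ as $C_0,C_1,\dots$, and let $J=\{m_0,m_1,\dots\}$. For $x=(h,z)\in M$ let
$$v_n(x)=\prod_{k\le n}\rho(x,C_k),\qquad\pi(x)=\Big(h,\ \big(v_n(x)\big)_n,\ \big(v_n(x)\,z(m_n)\big)_n\Big).$$
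This defines a continuous map $\pi:M\to\overline{\mathbb N}^{\,\mathbb N}\times I^{\mathbb N}\times I^{\mathbb N}$. Let
$$X=\pi(S),\qquad Y=\pi(D).$$

If $x\in D$, then $v_n(x)=0$ for all large $n$. Hence $Y$ is a countable union of finite-dimensional sets, and so it is countable-dimensional.

If $x\notin D$, then all $v_n(x)$ are positive, so $\pi^{-1}(\pi(x))=\{x\}$. Since $\pi$ is closed, it maps $M\setminus D$ homeomorphically onto $\pi(M)\setminus Y$. Moreover, $X=\pi(M)\setminus\pi(M\setminus S)$, and $M\setminus S$ is $\sigma$-compact by (7). Thus $X$ is a Polish space.

Let $p:X\to\overline{\mathbb N}^{\,\mathbb N}$ be the projection onto the first coordinate. The set $D$ misses $\mathbb P\times W$, so $p^{-1}(\mathbb P)=\pi(Z)$ is homeomorphic to $Z$. Therefore
$$\{(x,h)\in X\times\mathbb P:p(x)=h\}$$
is a closed copy of $Z$ in $X\times\mathbb P$. By (9), the product $X\times\mathbb P$ is strongly infinite-dimensional.

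Suppose that $\mathbb P\cap L[r]$ is unbounded, i.e., $B=\mathbb P$. Let $\mathcal U_0,\mathcal U_1,\dots$ be open covers of $X$. Write $Y=\bigcup_{n\ge1}Y_n$ with $Y_n$ zero-dimensional, and cover each $Y_n$ by a disjoint open family $\mathcal V_n$ refining $\mathcal U_n$. The part $F$ of $X$ which remains uncovered is closed and disjoint from $Y$. It is homeomorphic to $\pi^{-1}(F)$, which is closed in $S$ and disjoint from $D$. By Claim 3.3, $F$ is zero-dimensional, so it is covered by a disjoint open family $\mathcal V_0$ refining $\mathcal U_0$. Hence $X$ is a C-space.

Suppose, on the other hand, that $\mathbb P\cap L[r]$ is bounded by some $h\in\mathbb P$. The closed subset $p^{-1}(h)$ of $X$ is homeomorphic to $T\cap(\{h\}\times W)$. By Claim 3.4 and Lemma 3.2 it is strongly infinite-dimensional, and so is $X$. ∎

*Proof of Theorem 1.1.* The implication $(1)\Rightarrow(2)$ is Corollary 2.3, and $(2)\Rightarrow(3)$ is clear. If $(*)$ fails, then $\mathbb P\cap L[r]$ is unbounded for some $r$, and the space from Theorem 1.2 shows that (3) fails. ∎

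The construction also shows that neither the $\sigma$-compactness in [7], [16] nor the assumption $(*)$ in Theorem 2.2 can be relaxed in ZFC.

**Corollary 3.5.** *Assume that $(*)$ fails.*

1. *There is a Polish C-space $X$ such that, for every Polish space $X'$, the product $X\times X'$ is a C-space if and only if $X'$ is a $\sigma$-compact C-space.*
2. *There are a strongly infinite-dimensional Polish space $Z$ and a continuous map $f:Z\to\mathbb P$ such that $f^{-1}(K)$ is zero-dimensional for every compact $K\subseteq\mathbb P$.*

*Proof.* We keep the notation from the proof of Theorem 1.2, for an $r$ such that $\mathbb P\cap L[r]$ is unbounded.

(1). One implication is the theorem of [7], [16]. Conversely, if $X\times X'$ is a C-space, then $X'$ is a C-space containing no closed copy of $\mathbb P$. By Hurewicz's theorem [9, 7.10], $X'$ is $\sigma$-compact.

(2). Let $f$ be the projection of the $G_\delta$-set $Z$ to $\mathbb P$. For compact $K\subseteq\mathbb P$, the set $f^{-1}(K)=S\cap(K\times W)$ is closed in $S$ and disjoint from $D$. It remains to apply Claim 3.3 and (9). ∎

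## 4. Comments

### 4.1. The role of CH

The statement $(*)$ is consistent with CH. It holds after a finite support iteration of Hechler forcing of length $\omega_1$ over $L$, since every real then appears at an intermediate stage. It also follows from Martin's Axiom with $\neg$CH. By Theorem 1.1, neither CH nor Martin's Axiom suffices to make the examples of [12] and [13] complete, or even analytic.

On the other hand, $(*)$ fails after adding any number of Cohen reals to $L$, because Cohen forcing adds no dominating real. So complete counterexamples are compatible with an arbitrarily large continuum.

### 4.2. Weak infinite-dimensionality is not absolute

Let $r$ be the zero sequence, and let us carry out the construction of $X$ inside $L$. As noted in step (D), the defining relations persist in generic extensions, and the proof of Theorem 1.2 uses nothing else about the sets involved.

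We thus get a single $G_\delta$-subset of a compact metric space, coded in $L$, which is a C-space in $L$ and in its Cohen extensions. It becomes strongly infinite-dimensional as soon as a dominating real is added.

### 4.3. Other factors

In Theorem 1.1(2) the countable-dimensional factor cannot be replaced by an arbitrary Polish C-space, in view of the example of van Mill and Pol [11].

There is also a counterpart of Corollary 2.3 for weak infinite-dimensionality. Assume $(*)$, and let $X$ be an analytic space such that $X\times2^{\mathbb N}$ is weakly infinite-dimensional. Every compact subset of $\mathbb P$ embeds in $2^{\mathbb N}$, so $X\times\mathbb P$ is weakly infinite-dimensional by Theorem 2.2.
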